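# A short proof of Takahashi's classification of thick and resolving subcategories over hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi classified the thick subcategories of the stable category of Cohen–Macaulay modules, and the resolving subcategories of such modules, over an abstract hypersurface. He also gave a version for rings that are hypersurfaces on the punctured spectrum. We prove both by one elementary argument. If a maximal Cohen–Macaulay module $M$ lies outside a resolving subcategory, take a longest regular sequence $\mathbf x=x_1,\dots,x_n$ such that $\Omega^n(M/\mathbf xM)$ also lies outside it. A splitting lemma shows that the failure is detected at a minimal prime of $(\mathbf x)$. There $M/\mathbf xM$ has finite length, so only the residue field has to be considered.

## 1. The theorem

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian Cohen–Macaulay local ring of dimension $d$. Modules are finitely generated. Subcategories are full and closed under isomorphism, and we identify them with their classes of objects. We write $\Omega^nN$ for the $n$th syzygy in a minimal free resolution of $N$, and $\kappa(\mathfrak p)$ for the residue field of $R_\mathfrak p$.

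Let $\operatorname{CM}(R)$ be the category of maximal Cohen–Macaulay (MCM) modules, including $0$. A subcategory of $\operatorname{mod}R$ is *resolving* if it contains the free modules and is closed under direct summands, extensions and syzygies. If $R$ is Gorenstein, the stable category $\underline{\operatorname{CM}}(R)$ is triangulated. A *thick* subcategory of it is a nonempty triangulated subcategory closed under direct summands.

For a module $M$, a class $\mathcal X$ of modules and a set $\Phi$ of primes, put

$$
\operatorname{NF}(M)=\{\mathfrak p : M_\mathfrak p\text{ is not free}\},\qquad
\operatorname{NF}(\mathcal X)=\bigcup_{X\in\mathcal X}\operatorname{NF}(X),
$$

$$
\operatorname{CM}_\Phi=\{M\in\operatorname{CM}(R):\operatorname{NF}(M)\subseteq\Phi\}.
$$

An MCM module is zero in the stable category exactly when it is free. So its nonfree locus is also its stable support.

A local ring is an *abstract hypersurface* if its completion is $S/(f)$ for a complete regular local ring $S$ and some $f\in S$. Such a ring is Gorenstein, and its embedding dimension exceeds its dimension by at most one.

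**Theorem** (Takahashi [T1, Main Theorem]).

1. *Let $R$ be an abstract hypersurface. The maps $\Phi\mapsto\operatorname{CM}_\Phi$ and $\mathcal X\mapsto\operatorname{NF}(\mathcal X)$ are mutually inverse bijections between the specialization-closed subsets of $\operatorname{Spec}R$ contained in $\operatorname{Sing}R$ and each of the following:*
   - *the thick subcategories of $\underline{\operatorname{CM}}(R)$;*
   - *the resolving subcategories of $\operatorname{mod}R$ contained in $\operatorname{CM}(R)$.*

2. *Let $R$ be Gorenstein and singular, with $R_\mathfrak p$ an abstract hypersurface for every $\mathfrak p\ne\mathfrak m$. The same maps are mutually inverse bijections between the nonempty specialization-closed subsets of $\operatorname{Spec}R$ contained in $\operatorname{Sing}R$ and each of the following:*
   - *the thick subcategories of $\underline{\operatorname{CM}}(R)$ containing $\Omega^dk$;*
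   - *the resolving subcategories of $\operatorname{mod}R$ contained in $\operatorname{CM}(R)$ and containing $\Omega^dk$.*

### Earlier proofs

The proof in [T1] has three main parts.

- **(A)** A structure theorem for modules that are free on the punctured spectrum, based on a decomposition of $\Omega^n(M/\mathbf xM)$ into syzygies of $M$ [T1, 2.2–2.6].
- **(B)** A construction of exact sequences that shrink the nonfree locus, followed by two inductions on the dimension of that locus [T1, 4.6, 4.7, 4.9, 5.12].
- **(C)** A reduction to artinian hypersurfaces, which produces a syzygy of the residue field [T1, 5.5–5.9].

Later work refined and extended this method. Takahashi [T2] generalized (A) using Koszul homology. Dao and Takahashi [DT] derived a local-global principle from the construction in (B) and treated nonlocal rings. Takahashi [T3] extended the classification to dominant rings, and Kimura, Mifune, Otake and Takahashi [KMOT, §2] generalized it further. This last proof also treats modules free on the punctured spectrum first, and then reduces to them by a separate theorem from [T3].

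There are also tensor-triangular approaches. Stevenson [S] obtains the thick subcategories in (1) from an action of the unbounded derived category on the homotopy category of acyclic complexes of injectives. For quotients of regular rings, Hirano [H] classifies thick subcategories using matrix factorizations, and Liu and Pollitz [LP] do so using curved dg modules. These methods reach further in other directions, but need considerably more machinery.

### What is new

The contribution is the proof. **Parts (A) and (B) are both replaced by one argument with a longest regular sequence** (Proposition 4), which rests on a short splitting lemma (Lemma 2).

Modules free on the punctured spectrum need no separate treatment, and there is no induction on nonfree loci. We use no Koszul complexes, canonical modules, Cohen–Macaulay approximations or derived categories. Both parts of the theorem are proved together. The equality of the thick and the resolving subcategories comes out as a consequence.

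Lemmas 1 and 3 are routine; compare [T1, 4.1, 4.6, 4.8]. Lemma 5 uses Takahashi's idea (C), with the regular sequence chosen in $R$ so that his change-of-rings lemma is unnecessary. Lemma 2 is a relative form of the splitting $\Omega(N/aN)\cong N\oplus\Omega N$, valid when multiplication by an $N$-regular element $a$ factors through a free module ([HP]; see [T1, 2.1]). All of these lemmas are proved below.

### Standard facts used

Besides basic homological algebra, prime avoidance and the Auslander–Buchsbaum–Serre theorem, we use the following facts.

- **(F1)** An $R$-regular sequence $\mathbf x$ of length $n$ is regular on every nonzero MCM module. Every associated prime of $R/(\mathbf x)$ is minimal over $(\mathbf x)$ and has height $n$ [BH, §2.1].
- **(F2)** If $\mathbf y$ is a regular sequence on a local ring $S$ and on an $S$-module $L$, and $L/\mathbf yL$ is free over $S/(\mathbf y)$, then $L$ is free [BH, 1.3.5].
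- **(F3)** If $R$ is an abstract hypersurface, so is every $R_\mathfrak p$.

Fact (F3) is immediate when $R$ is itself a regular local ring modulo one element. In general, abstract hypersurfaces are the local rings whose residue field has bounded Betti numbers, and over them every module has bounded Betti numbers [A, 4.2.4, 5.1.1, 8.1.1(3)]. Localizing a minimal resolution of $R/\mathfrak p$ then gives (F3).

## 2. Three lemmas

Fix a resolving subcategory $\mathcal X\subseteq\operatorname{CM}(R)$. For $n\ge0$ put

$$
\mathcal X_n=\{N\in\operatorname{mod}R:\Omega^nN\in\mathcal X\}.
$$

These are the modules of $\mathcal X$-resolution dimension at most $n$, a notion going back to Auslander and Bridger [AB]. We have $\mathcal X_0=\mathcal X$, and $N\in\mathcal X_{n+1}$ if and only if $\Omega N\in\mathcal X_n$.

**Lemma 1.**

(a) *Each $\mathcal X_n$ is resolving.*

(b) *If $0\to A\to B\to C\to0$ is exact and $B\in\mathcal X_n$, then $A\in\mathcal X_n$ if and only if $C\in\mathcal X_{n+1}$.*

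(c) *If $X\in\mathcal X$ and $\mathbf x$ is an $R$-regular sequence of length $n$, then $X/\mathbf xX\in\mathcal X_n$.*

*Proof.* (a) The operation $\Omega^n$ preserves free modules and commutes with direct sums and with $\Omega$. By the horseshoe lemma, it preserves short exact sequences up to a free summand in the middle term.

(b) Pull the sequence back along a minimal free cover $F\to C$. This gives the first exact sequence below. The same construction applied to the first gives the second, with $G$ free:

$$
0\to\Omega C\to A\oplus F\to B\to0,\qquad
0\to\Omega B\to\Omega C\oplus G\to A\oplus F\to0.
$$

Since $B,\Omega B\in\mathcal X_n$, they show that $A\in\mathcal X_n$ if and only if $\Omega C\in\mathcal X_n$.

(c) Put $X_i=X/(x_1,\dots,x_i)X$. By (F1), the sequences $0\to X_i\xrightarrow{x_{i+1}}X_i\to X_{i+1}\to0$ are exact. Apply (b) to them in turn. ∎

For an $R$-module $N$, put

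$$
I_n(N)=\{a\in R: a\cdot\mathrm{id}_N\text{ factors through a module in }\mathcal X_n\}.
$$

This is an ideal, because $\mathcal X_n$ is closed under finite direct sums. It is proper if $N\notin\mathcal X_n$, because $\mathcal X_n$ is closed under direct summands.

**Lemma 2** (splitting). *Let $a\in I_n(N)$ be a nonzerodivisor on $N$. If $N/aN\in\mathcal X_{n+1}$, then $N\in\mathcal X_n$.*

*Proof.* Factor $a\cdot\mathrm{id}_N$ as $N\xrightarrow{\alpha}Y\xrightarrow{\beta}N$ with $Y\in\mathcal X_n$. After adding a free summand to $Y$, we may assume that $\beta$ is surjective. Put $K=\beta^{-1}(aN)$. The exact sequence

$$
0\to K\to Y\to N/aN\to0
$$

and Lemma 1(b) give $K\in\mathcal X_n$. The map $\alpha$ lands in $K$, and the composite $K\xrightarrow{\beta}aN\xrightarrow{a^{-1}}N$ is a left inverse to it. So $N$ is a direct summand of $K$. ∎

For a prime $\mathfrak p$ of height $n$, let $\mathcal X(\mathfrak p)$ be the class of $R_\mathfrak p$-modules isomorphic to a direct summand of $Y_\mathfrak p$ for some $Y\in\mathcal X_n$.

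**Lemma 3** (clearing denominators). *Let $\mathfrak p$ have height $n$.*

(a) *$\mathcal X(\mathfrak p)$ is closed under direct summands and extensions.*

(b) *If $N$ is an $R$-module with $N_\mathfrak p\in\mathcal X(\mathfrak p)$, then $I_n(N)\not\subseteq\mathfrak p$.*

*Proof.* (a) Closure under summands is clear. Let $0\to A\to B\to C\to0$ be an exact sequence of $R_\mathfrak p$-modules, with $A\oplus A'\cong Y_\mathfrak p$ and $C\oplus C'\cong Z_\mathfrak p$ for some $Y,Z\in\mathcal X_n$. It yields an extension

$$
0\to Y_\mathfrak p\to A'\oplus B\oplus C'\to Z_\mathfrak p\to0.
$$

Its class is $\xi/s$ for some $\xi\in\operatorname{Ext}^1_R(Z,Y)$ and $s\notin\mathfrak p$. The middle term $E$ of $\xi$ lies in $\mathcal X_n$. Multiplying an extension class by a unit does not change its middle term, so $A'\oplus B\oplus C'\cong E_\mathfrak p$.

(b) The identity of $N_\mathfrak p$ factors through $Y_\mathfrak p$ for some $Y\in\mathcal X_n$. Write it as $(\beta/u)(\alpha/v)$ with $\alpha\colon N\to Y$, $\beta\colon Y\to N$ and $u,v\notin\mathfrak p$. Then $w\beta\alpha=wuv\cdot\mathrm{id}_N$ for some $w\notin\mathfrak p$. Thus $wuv\in I_n(N)\setminus\mathfrak p$. ∎

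## 3. The longest regular sequence

**Proposition 4.** *Let $M$ be an MCM module such that $\kappa(\mathfrak p)\in\mathcal X(\mathfrak p)$ for every $\mathfrak p\in\operatorname{NF}(M)$. Then $M\in\mathcal X$.*

*Proof.* Suppose that $M\notin\mathcal X$. Choose an $R$-regular sequence $\mathbf x=x_1,\dots,x_n$, with $n$ as large as possible, such that

$$
N:=M/\mathbf xM\notin\mathcal X_n.
$$

This is possible because the empty sequence qualifies and regular sequences have length at most $d$. Note that $I_n(N)\subseteq\mathfrak m$.

Suppose that some $a\in I_n(N)$ is a nonzerodivisor on $R/(\mathbf x)$. Then $\mathbf x,a$ is $R$-regular, so $a$ is a nonzerodivisor on $N$ by (F1). By maximality, $N/aN\in\mathcal X_{n+1}$. Lemma 2 gives $N\in\mathcal X_n$, contrary to the choice of $\mathbf x$.

So $I_n(N)$ consists of zerodivisors on $R/(\mathbf x)$. By prime avoidance, it lies in an associated prime $\mathfrak p$ of $R/(\mathbf x)$. By (F1), $\mathfrak p$ has height $n$ and $N_\mathfrak p$ has finite length. By Lemma 3(b),

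$$
N_\mathfrak p\notin\mathcal X(\mathfrak p).
$$

If $M_\mathfrak p$ is free, then $N_\mathfrak p$ is a direct sum of copies of $(R/(\mathbf x))_\mathfrak p$, so it lies in $\mathcal X(\mathfrak p)$ by Lemma 1(c). If $M_\mathfrak p$ is not free, then $\kappa(\mathfrak p)\in\mathcal X(\mathfrak p)$, so every $R_\mathfrak p$-module of finite length lies in $\mathcal X(\mathfrak p)$ by Lemma 3(a). Both cases give a contradiction. ∎

## 4. The residue field at a hypersurface point

**Lemma 5.** *If $\mathfrak p\in\operatorname{NF}(\mathcal X)$ and $R_\mathfrak p$ is an abstract hypersurface, then $\kappa(\mathfrak p)\in\mathcal X(\mathfrak p)$.*

*Proof.* Let $n=\operatorname{ht}\mathfrak p$. The vector space $V=\mathfrak pR_\mathfrak p/\mathfrak p^2R_\mathfrak p$ has dimension $n$ or $n+1$.

There is an $R$-regular sequence $\mathbf y=y_1,\dots,y_n$ in $\mathfrak p$ whose image in $V$ is linearly independent. Indeed, suppose that $y_1,\dots,y_j$ have been chosen, with $j<n$. The associated primes of $R/(y_1,\dots,y_j)$ have height $j$, so none contains $\mathfrak p$. The contraction to $R$ of $(y_1,\dots,y_j)R_\mathfrak p+\mathfrak p^2R_\mathfrak p$ does not contain $\mathfrak p$ either, since $j<\dim V$. Prime avoidance, which allows one nonprime ideal, gives $y_{j+1}\in\mathfrak p$ outside all these ideals.

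The ring $A=R_\mathfrak p/\mathbf yR_\mathfrak p$ is artinian, say of length $e$, and its maximal ideal is principal, say $(t)$. Every element of $A$ is a unit times a power of $t$. So matrices over $A$ can be diagonalized by row and column operations, and every $A$-module is a direct sum of modules $A/(t^i)$ with $1\le i\le e$.

Choose $X\in\mathcal X$ with $X_\mathfrak p$ not free. The module $(X/\mathbf yX)_\mathfrak p$ lies in $\mathcal X(\mathfrak p)$ by Lemma 1(c), and it is not free over $A$ by (F2). Hence $A/(t^i)\in\mathcal X(\mathfrak p)$ for some $0<i<e$. Take the least such $i$, and consider

$$
0\to A/(t^i)\xrightarrow{u\mapsto(u,\,tu)}A/(t^{i-1})\oplus A/(t^{i+1})\xrightarrow{(v,w)\mapsto tv-w}A/(t^i)\to0.
$$

This complex is exact: the first map is injective because $i<e$, the second is surjective, and the lengths add up. Lemma 3(a) gives $A/(t^{i-1})\in\mathcal X(\mathfrak p)$. Minimality forces $i=1$, so $\kappa(\mathfrak p)=A/(t)\in\mathcal X(\mathfrak p)$. ∎

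## 5. Proof of the theorem

Let $R$ be as in (1) or (2), and let $\Phi\subseteq\operatorname{Sing}R$ be specialization-closed.

**Step 1: the maps are well defined.** The nonfree locus of a class of MCM modules is specialization-closed. It lies in $\operatorname{Sing}R$, because localizations of MCM modules are MCM, and MCM modules over regular local rings are free.

The class $\operatorname{CM}_\Phi$ is thick in $\underline{\operatorname{CM}}(R)$. Indeed, it is the intersection of the kernels of the exact localization functors $\underline{\operatorname{CM}}(R)\to\underline{\operatorname{CM}}(R_\mathfrak p)$ for $\mathfrak p\notin\Phi$.

The objects of any thick subcategory form a resolving subcategory of $\operatorname{mod}R$. They include the free modules, which are the zero objects, and they are closed under summands. They are closed under extensions and syzygies because $\operatorname{CM}(R)$ is, and because short exact sequences in $\operatorname{CM}(R)$ give exact triangles. In particular, $\operatorname{CM}_\Phi$ is resolving.

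**Step 2: $\operatorname{NF}(\operatorname{CM}_\Phi)=\Phi$.** The inclusion $\subseteq$ holds by definition. Given $\mathfrak p\in\Phi$, consider $G=\Omega^d(R/\mathfrak p)$, which is MCM by the depth lemma. If $\mathfrak q\not\supseteq\mathfrak p$, then $(R/\mathfrak p)_\mathfrak q=0$, so $G_\mathfrak q$ is free. The module $G_\mathfrak p$ is not free, because $\kappa(\mathfrak p)$ has infinite projective dimension over the singular ring $R_\mathfrak p$. Therefore

$$
\mathfrak p\in\operatorname{NF}(G)\subseteq\mathrm V(\mathfrak p)\subseteq\Phi,
$$

which gives the other inclusion.

In case (2), the same computation gives $\operatorname{NF}(\Omega^dk)=\{\mathfrak m\}$. So a subcategory containing $\Omega^dk$ has nonempty nonfree locus, and $\Omega^dk\in\operatorname{CM}_\Phi$ whenever $\Phi$ is nonempty.

**Step 3: $\operatorname{CM}_{\operatorname{NF}(\mathcal X)}=\mathcal X$.** Let $\mathcal X\subseteq\operatorname{CM}(R)$ be resolving, and in case (2) assume that $\Omega^dk\in\mathcal X$. By Step 1, this covers the thick subcategories in the statement as well. The inclusion $\supseteq$ holds by definition.

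Conversely, let $M$ be MCM with $\operatorname{NF}(M)\subseteq\operatorname{NF}(\mathcal X)$, and let $\mathfrak p\in\operatorname{NF}(M)$. If $R_\mathfrak p$ is an abstract hypersurface, then $\kappa(\mathfrak p)\in\mathcal X(\mathfrak p)$ by Lemma 5. Otherwise, by (F3), we are in case (2) and $\mathfrak p=\mathfrak m$. Then $k\in\mathcal X_d=\mathcal X(\mathfrak m)$ by assumption. Proposition 4 now gives $M\in\mathcal X$.

Steps 1–3 establish all the stated bijections. ∎

**Remark.** The Gorenstein hypothesis was used only for the triangulated structure in Step 1. One sees directly, by localizing, that $\operatorname{CM}_\Phi$ is resolving over any Cohen–Macaulay local ring. So the proof also gives the classification of resolving subcategories in (2) when $R$ is only Cohen–Macaulay, which is [T1, Theorem 5.13].
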